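\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
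\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\textbf{Euler classes and monodromy of moduli spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use Euler classes of Picard bundles to transport Massey products from a family of curves to its family of moduli spaces of stable bundles of rank $n\geq 3$ and degree $\pm1$. This shows that a mapping class acting trivially on the rational homotopy type of the moduli space with fixed determinant lies in the $n$-th term of the Johnson filtration. Thus these simply connected Fano manifolds, whose cohomology only sees the Jacobian, see the $n$-step nilpotent quotient of the fundamental group of the curve. As an application, we prove a converse to topological local triviality: a degenerating family of curves has a smooth limit if and only if the monodromy of its moduli spaces is rationally homotopic to the identity.
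\end{abstract}

\tableofcontents

\section{Introduction}

A smooth projective family of complex varieties is a fiber bundle. De Cataldo, Fernandez Herrero and Ib\'a\~nez N\'u\~nez proved that the same is true for a projective family of good moduli spaces of smooth stacks \cite[Thm.~1.3]{dCFI}. In particular, the moduli spaces of bundles on the curves of genus $g$ form a fiber bundle over the moduli stack of curves. One would like to know how much of the curve is remembered by the monodromy of this bundle, and whether local triviality has a converse.

Cohomology remembers very little. Let $(\Sigma,q)$ be a pointed curve of genus $g\geq2$. Let $M_n$ be the moduli space of stable bundles of rank $n$ and degree $-1$, and let $N_n\subset M_n$ be the locus of bundles with determinant $\mathcal O(-q)$. (Twisting and dualizing identify these with the moduli spaces of any degree $\pm1$ modulo $n$.) By Atiyah--Bott \cite{AB}, the mapping class group acts on their cohomology through $\mathrm{Sp}_{2g}(\bZ)$. Moreover $N_n$ is simply connected, and its rational homotopy type is determined by its cohomology ring \cite{DGMS}.

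Our main result is that the action on the rational homotopy type is nevertheless sensitive to the fundamental group $\pi=\pi_1(\Sigma,q)$, to a depth that grows with the rank. Let $\pi=\gamma_1\supset\gamma_2\supset\cdots$ be the lower central series. The \emph{Johnson filtration} consists of the subgroups $J_k\subset\Mod(\Sigma)$ of mapping classes that induce inner automorphisms of $\pi/\gamma_{k+1}$. Thus $J_1$ is the Torelli group and $J_2$ is the Johnson kernel.

\begin{thm}\label{thm:A}
Let $g\geq 2$ and $n\geq 3$. If a pointed mapping class acts on $N_n$ by a map that is rationally homotopic to the identity, then its image in $\Mod(\Sigma)$ lies in $J_n$. Likewise, a mapping class that acts on $M_n$ by a map homotopic to the identity lies in $J_n$.
\end{thm}

In particular, the same conclusion holds for mapping classes that act trivially up to smooth or topological isotopy. We deduce Theorem \ref{thm:A} from a statement about the total spaces of families over a circle.

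\begin{thm}[Lemma \ref{lem:ring} and Theorem \ref{thm:formal}]\label{thm:B}
Let $g\geq2$ and $n\geq3$, and let $\varphi\in J_2\setminus J_n$. The mapping torus of the action of $\varphi$ on $M_n$ has the rational cohomology ring of $M_n\times S^1$, but it is not formal.
\end{thm}

The proof uses a differential graded algebra $\sA$ made of flat connections on $\Sigma$ equipped with a parallel section, with product given by direct sum. Euler classes define morphisms from $\sA$ to the cochains on $\Sigma$ and to the cochains on a projective bundle $P\to M_n$. The first morphism is highly connected, so Massey products on the mapping torus of $\Sigma$ lift along it. The second carries them to the mapping torus of $P$. An intersection number on $P$ (Proposition \ref{prop:number}) shows that those of length at most $n$ survive.

In Section \ref{sec:applications} we give two applications. The first is that $\Mod(\Sigma)$ acts faithfully up to homotopy on the collection of all the $M_n$. The second is the converse to local triviality.

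\begin{thm}\label{thm:C}
Let $S$ be a smooth connected complex curve and $0\in S$. Let $C\to S\setminus\{0\}$ be a smooth projective family of curves of genus $g\geq 2$ with a section. Fix $n\geq3$, and let $N\to S\setminus\{0\}$ be the associated family of moduli spaces $N_n$. The following are equivalent.
\begin{enumerate}[(a)]
\item $C$ extends to a smooth projective family over $S$.
\item $N$ extends to a smooth projective family over $S$.
\item $N$ extends to a projective family of varieties over $S$ which is the good moduli space of a smooth $S$-stack with affine diagonal.
\item The monodromy of $N$ around $0$ is rationally homotopic to the identity.
\end{enumerate}
\end{thm}

For example, if $C$ degenerates to a singular stable curve of compact type, then the monodromy on the cohomology of $N$ is trivial, and yet (c) fails after every finite base change.

The closest earlier results concern rank $2$. Smith \cite{Smith} (for $g=2$) and Daemi--Scaduto \cite{DS} used Floer theory to prove that the action on $N_2$ is faithful up to \emph{symplectic} isotopy, answering a question of Dostoglou--Salamon. Up to homotopy, faithfulness fails in every fixed rank (see Subsection \ref{subsec:faithful}). Cappell--Lee--Miller \cite{CLM} showed that the Torelli group acts nontrivially on the homology of the singular spaces of $\mathrm{SU}(2)$-representations. For homotopy invariants of families of simply connected K\"ahler manifolds, see \cite{CCM,Hain}. For analogues of Theorem \ref{thm:A} concerning the cohomology of configuration spaces, see \cite{Moriyama,DH}.

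We borrow two ideas: the description of the higher Johnson homomorphisms by Massey products on mapping tori, suggested by Johnson and proved by Kitano \cite{Kitano}, and the computation of the diagonal of a moduli space as a Chern class, due to Ellingsrud--Str{\o}mme and Beauville \cite{Beauville}. Theorem \ref{thm:C} is modeled on Oda's good reduction criterion for curves \cite{AMO}. We do not prove that every element of $J_n$ acts trivially on the rational homotopy type of $N_n$, and we do not treat the other degrees coprime to $n$.

\subsection*{Notation}

We work over $\bC$. Homology and cohomology have rational coefficients unless otherwise stated. We write $\eu$ for Euler classes and $/$ for the slant product. The sign $\pm$ never depends on the classes appearing in a formula. From now on we fix $n$, and we set $M=M_n$ and $\chi=n(g-1)+1$.

Given an orientation-preserving diffeomorphism $\varphi$ of $\Sigma$, choose a smooth path $(C_s)_{s\in\bR}$ of complex structures on $\Sigma$ such that $\varphi\colon C_s\to C_{s+1}$ is biholomorphic. For a moduli space $X$ attached to the curve, this gives a fiber bundle $X_\varphi\to\bR/\bZ$, the mapping torus of the action of $\varphi$ on $X$. Up to isomorphism it only depends on the mapping class (the pointed one, if $X=N_n$). We denote by $\eps$ the generator of $H^1(\bR/\bZ)$ and its pullbacks.

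\section{Euler classes}

\subsection{Preliminaries and notation}

Fix a complex structure $C$ on $\Sigma$. The stack $\cM$ of stable bundles of rank $n$ and degree $-1$ is isomorphic to $M\times B\mathbb G_m$, so that $H^\bullet(\cM)=H^\bullet(M)[z]$. This ring is generated by the K\"unneth components of the Chern classes of the universal bundle $\cE$ on $\cM\times C$ \cite{AB}.

Let $U$ be a vector bundle on $\cM$ on which the scalars act with weight $1$. Then $\eu(U)$ is a monic polynomial in $z$. The complement of the zero section is a projective bundle $\mathbb P(U)\to M$ with cohomology $H^\bullet(M)[z]/(\eu(U))$. Expanding in powers of $z^{-1}$, we have
\begin{equation}\label{eq:residue}
\int_{\mathbb P(U)}\beta=\text{coefficient of $z^{-1}$ in }\int_M\frac{\beta}{\eu(U)},\qquad \beta\in H^\bullet(M)[z].
\end{equation}

If $F$ is semistable of degree $0$, then $H^0(E\otimes F)=0$ for all $E\in\cM$. Hence the spaces $H^1(E\otimes F)$ form a bundle $V_F$ on $\cM$ of rank $\chi\cdot\operatorname{rk}F$, and similarly for families of $F$. We set
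\[
V=V_{\mathcal O},\quad P=\mathbb P(V),\quad v=\eu(V),\qquad Y=\mathbb P(\cE_q),\quad p=\eu(\cE_q).
\]
Thus $P$ is the fine moduli space of pairs $(E,\alpha)$ with $0\neq\alpha\in H^1(E)$.

For $e\in H^1(\Sigma,\bZ)$, let $\cL_e$ be the family of flat line bundles with holonomy $\exp(2\pi i\lambda e)$, trivialized at $q$ and parametrized by $\lambda\in S^1=\bR/\bZ$. We define classes in $H^\bullet(M)[z]$ by
\[
t=\frac{dv}{dz}=c_{\chi-1}(V),\qquad \eta(e)=\eu(V_{\cL_e})/[S^1],\qquad \psi(e)=\int_\Sigma e\cdot c_n(\cE).
\]

\begin{lemma}\label{lem:GRR}
We have $p\,\eta(e)=\pm v\,\psi(e)$. In particular, $\eta(e)$ is additive in $e$.
\end{lemma}

\begin{proof}
Let $\xi$ generate $H^1(S^1)$, so that $c_1(\cL_e)=\pm\xi e$. By Grothendieck--Riemann--Roch,
\[
\ch_j(V_{\cL_e})=\ch_j(V)\pm\xi\int_\Sigma e\cdot\ch_j(\cE).
\]
For a bundle $U$ of weight $1$ and rank $r$, the series $\log(\eu(U)/z^r)$ equals $\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\ch_j(U|_{z=0})z^{-j}$. It follows that
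\[
\eu(V_{\cL_e})=v\left(1\pm\xi\int_\Sigma e\cdot\log\frac{c_n(\cE)}{z^n}\right)=v\left(1\pm\xi\,\frac{\psi(e)}{p}\right).
\]
The last equality holds because only the K\"unneth component in $H^1(\Sigma)$ contributes.
\end{proof}

We extend $\eta$ linearly to $H^1(\Sigma)$.

\subsection{An intersection number}

\begin{prop}\label{prop:number}
For all $e,e'\in H^1(\Sigma)$ we have
\[
\int_P t^{n-1}\,\eta(e)\,\eta(e')=\pm\int_\Sigma e\,e'.
\]
\end{prop}

\begin{proof}
We may assume that $e$ and $e'$ are integral. By \eqref{eq:residue} and Lemma \ref{lem:GRR}, the left-hand side equals
\begin{equation}\label{eq:onY}
\pm\int_Y\psi(e)\,t^{n-1}\eta(e').
\end{equation}

Let $\cU$ be the smooth stack of pairs $(G,f)$, where $G$ is semistable of rank $n$ and degree $0$, and $f\colon G\to\bC_q$ is any map to the skyscraper sheaf at $q$. A point of $Y$ is the same as a nonsplit extension
\begin{equation}\label{eq:hecke}
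0\to E\to G\xrightarrow{f}\bC_q\to0
\end{equation}
with $E\in\cM$. A bundle of degree $-1$ is stable exactly when all its nonzero subsheaves have negative degree. Therefore $Y$ is the open substack of $\cU$ where $f$ kills no nonzero subbundle of degree $0$.

The stack of pairs $(G,f)$ together with a subbundle of degree $0$ and rank $b$ killed by $f$ has dimension $(g-1)(n^2-b(n-b))+n-b$, while $\dim\cU=(g-1)n^2+n$. Since $(g-1)b(n-b)+b\geq n$ for $1\leq b\leq n$, the complement of $Y$ has codimension at least $n$. Hence
\begin{equation}\label{eq:surj}
H_{2n-1}(Y)\to H_{2n-1}(\cU)\quad\text{is surjective.}
\end{equation}

Let $W$ be the vector bundle on $Y\times\cU$ with fiber $\Ext^1(G',E)$ at $((G,f),(G',f'))$, where $E=\ker f$. Its rank is $n\chi=\dim Y$. Pulling back \eqref{eq:hecke} along $f'$ defines a section of $W$. Since $\Hom(G',E)=0$, the zero scheme of this section represents the functor of maps $\Phi\colon G'\to G$ with $f\Phi=f'$. The kernel of such a map is a subbundle of degree $0$ killed by $f'$. So over $Y\times Y$ every such $\Phi$ is an isomorphism, and the zero scheme is the diagonal. Thus $\eu(W)|_{Y\times Y}$ is the class of the diagonal.

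Now let $K=(\mathbb P^1)^{n-1}\times S^1$. Consider the family of flat bundles
\[
F=\mathcal O(h_1)\oplus\dots\oplus\mathcal O(h_{n-1})\oplus\cL_{e'}
\]
on $K\times C$, where $h_j$ is the hyperplane class of the $j$-th factor. The family $(F^\vee,0)$ defines a class $\kappa\in H_{2n-1}(\cU)$, and
\[
\eu(W)/\kappa=\Big(\eu(V_{\cL_{e'}})\prod_j v(z+h_j)\Big)\Big/[K]=t^{n-1}\eta(e').
\]
By \eqref{eq:surj}, $\kappa$ comes from a class $\kappa'\in H_{2n-1}(Y)$. By the previous paragraph, $t^{n-1}\eta(e')$ is Poincar\'e dual to $\pm\kappa'$ on $Y$. So \eqref{eq:onY} equals $\pm\langle\psi(e),\kappa'\rangle$.

Let $\cG$ be the universal bundle on $\cU\times C$. On $Y\times C$ we have $c(\cG)=c(\cE)(1+[q])$ by \eqref{eq:hecke}. Hence $\psi(e)$ is the restriction to $Y$ of the class $\int_\Sigma e\cdot c_n(\cG)$ on $\cU$. We conclude that
\[
\langle\psi(e),\kappa'\rangle=\pm\int_{K\times\Sigma}e\cdot c_n(F^\vee)=\pm\int_{K\times\Sigma}e\,h_1\cdots h_{n-1}\,\xi\,e'=\pm\int_\Sigma e\,e'.\qedhere
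\]
\end{proof}

\subsection{The algebra of parallel sections}

By a \emph{weighted dga} we mean an associative unital cochain algebra over $\bQ$ with an additional grading $\sB=\bigoplus_{a\geq0}\sB_a$, called the weight. These form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Hinich}. Homotopy limits are computed on the underlying complexes. In particular, if $\varphi$ is an automorphism of $\sB$, then the homotopy invariants $\sB^{h\varphi}$ form a weighted dga, and there are natural exact sequences
\begin{equation}\label{eq:wang}
0\to H^{j-1}(\sB)_\varphi\to H^j(\sB^{h\varphi})\to H^j(\sB)^\varphi\to0.
\end{equation}
For a dga $B$ we write $B\langle m\rangle$ for the weighted dga $\bigoplus_{a\geq0}B[2am]$.

Let $\cA_a$ be the space of flat unitary connections on the trivial bundle $\Sigma\times\bC^a$, in a fixed Sobolev completion. We do not divide by the gauge group. The spaces $\cA_0$ and $\cA_1$ are contractible. For $a\geq2$, the space $\cA_a$ is $2g(a-1)$-connected by a theorem of Ramras \cite[Prop.~4.9]{Ramras}. Since $g\geq2$, it follows that
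\begin{equation}\label{eq:conn}
\cA_a\text{ is $2a$-connected for every }a\geq0.
\end{equation}
Let $\cD_a$ be the space of pairs $(A,\sigma)$, where $A\in\cA_a$ and $\sigma\colon\Sigma\to\bC^a$ is parallel for $A$. Let $\cD_a^\circ\subset\cD_a$ be the locus where $\sigma\neq0$. Using singular chains, we define
\[
\sA_a^j=C_{2a-j}(\cD_a,\cD_a^\circ).
\]
The direct sum of pairs $(A,\sigma)$ and the shuffle product make $\sA$ into a weighted dga. Every diffeomorphism of $\Sigma$ acts on it. We fix an orientation-preserving diffeomorphism $\varphi$.

\begin{defn}
An Euler datum of rank $m$ consists of:
\begin{enumerate}[(1)]
\item a manifold $Z$ over $\bR$, with an automorphism, also called $\varphi$, covering $s\mapsto s+1$;
\item $\varphi$-equivariant complex vector bundles $W_a$ of rank $am$ on $Z\times\cA_a$, with associative and equivariant isomorphisms between $W_a\oplus W_b$ and $W_{a+b}$ over $Z\times\cA_a\times\cA_b$;
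\item equivariant sections $w_a$ of $W_a$ over $Z\times\cD_a$, which are compatible with direct sums and vanish nowhere on $Z\times\cD_a^\circ$.
\end{enumerate}
\end{defn}

An Euler datum has relative Euler classes $\eu(W_a,w_a)\in H^{2am}(Z\times\cD_a,Z\times\cD_a^\circ)$. We need their multiplicativity at the level of cochains.

\begin{lemma}\label{lem:euler}
An Euler datum induces a zigzag of $\varphi$-equivariant morphisms of weighted dgas from $\sA$ to $C^\bullet(Z)\langle m-1\rangle$, in which the backward arrows are quasi-isomorphisms. On cohomology it is the slant product with the classes $\eu(W_a,w_a)$. Taking homotopy invariants gives a morphism
\[
\sA^{h\varphi}\to C^\bullet(Z/\varphi)\langle m-1\rangle
\]
in the homotopy category. In weight $0$ it is the pullback from $\bR/\bZ$.
\end{lemma}

\begin{proof}
For a singular simplex $\Delta$ of $Z$, let $T_a(\Delta)$ be the space of pairs consisting of $A\in\cA_a$ and a continuous section of $W_a$ over $\Delta\times\{A\}$. Let $T_a^\circ(\Delta)$ be the subspace where the section vanishes nowhere. The formula
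\[
\sT(\Delta)_a^j=C_{2am-j}(T_a(\Delta),T_a^\circ(\Delta))
\]
defines a weighted dga, contravariant in $\Delta$. The sections $w_a$ give morphisms $\sA\to\sT(\Delta)$ that are natural in $\Delta$ and raise the degree by $2a(m-1)$ in weight $a$.

Evaluation at a vertex $y$ of $\Delta$ is a weak equivalence from $(T_a(\Delta),T_a^\circ(\Delta))$ to the restriction of $(W_a,W_a\setminus0)$ to $\{y\}\times\cA_a$. By the Thom isomorphism, $\sT(\Delta)_a$ has no cohomology in positive degrees. As $\cA_a$ is connected, the complex orientation identifies its $H^0$ with $\bQ$, compatibly with products. We get a zigzag of weighted dgas
\[
\sT(\Delta)\xleftarrow{\ \sim\ }\tau_{\leq0}\sT(\Delta)\longrightarrow\bQ\langle0\rangle,
\]
natural in $\Delta$ and compatible with $\varphi$. Now take the homotopy limit over $\Delta$. The homotopy limit of the constant diagram $\bQ$ is $C^\bullet(Z)$, so this gives the desired zigzag.

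The homotopy colimit of the pairs $(T_a(\Delta),T_a^\circ(\Delta))$ is equivalent to $(W_a,W_a\setminus0)$. The truncation maps define a cohomology class of this pair which restricts to the orientation class of each fiber. So it is the Thom class, and its pullback along $w_a$ is $\eu(W_a,w_a)$. The map on cohomology is adjoint to this class. Finally, $C^\bullet(Z)^{h\varphi}\simeq C^\bullet(Z/\varphi)$, compatibly with the map $Z\to\bR$.
\end{proof}

We apply the lemma to two Euler data.
\begin{enumerate}[(1)]
\item Let $Z=\Sigma\times\bR$, let $W_a$ be the trivial bundle $\bC^a$, and let $w_a$ be the value of $\sigma$ at the point of $\Sigma$. We obtain
\[
h_\Sigma\colon\sA^{h\varphi}\to C^\bullet(\Sigma_\varphi)\langle0\rangle.
\]
\item Let $Z$ be the space of triples $(s,E,\alpha)$, where $(E,\alpha)$ is a point of the moduli space $P$ of the curve $C_s$. A connection $A\in\cA_a$ defines a polystable bundle $F_A$ of degree $0$ on $C_s$. Let $W_a$ have fiber $H^1(C_s,E\otimes F_A)$. It is the cokernel bundle of a continuous family of injective Dolbeault operators. Let $w_a=\alpha\otimes\sigma$. A nonzero parallel section spans a trivial direct summand of $F_A$, so $w_a\neq0$ when $\sigma\neq0$. We obtain
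\[
h_P\colon\sA^{h\varphi}\to C^\bullet(P_\varphi)\langle\chi-1\rangle.
\]
\end{enumerate}

\begin{prop}\label{prop:compare}
Suppose that $\varphi$ acts trivially on $H^1(\Sigma,\bZ)$. Then the following hold.
\begin{enumerate}[(a)]
\item The morphism $h_\Sigma$ is surjective on $H^1$ in every weight $a\geq1$, and injective on $H^2$ in every weight $a\geq2$.
\item There is a class $\tilde t\in H^0(\sA_1^{h\varphi})$ with $h_\Sigma(\tilde t)=1$ and $h_P(\tilde t)|_P=t$.
\item If $\tilde e\in H^1(\sA_1^{h\varphi})$ and $h_\Sigma(\tilde e)|_\Sigma=e$, then $h_P(\tilde e)|_P=\pm\eta(e)$.
\end{enumerate}
\end{prop}

\begin{proof}
The constant sections of the trivial connection form a copy of $(\bC,\bC\setminus0)$ in $(\cD_1,\cD_1^\circ)$, fixed pointwise by $\varphi$. Let $\tilde t$ be its fundamental class. Then $h_\Sigma(\tilde t)=1$, and $h_P(\tilde t)|_P=\eu(V/\bC\alpha)=c_{\chi-1}(V)=t$. This proves (b).

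The space $\cD_a$ retracts onto $\cA_a$. By \eqref{eq:conn}, we have
\[
H^j(\sA_a)=\widetilde H_{2a-j-1}(\cD_a^\circ)\qquad\text{for }a\geq1\text{ and }j=1,2.
\]

For $a=1$ we have $\cD_1^\circ=\bR_{>0}\times\Map(\Sigma,S^1)$. So $H^1(\sA_1)$ is spanned by the classes $[u]-[1]$ for $u\colon\Sigma\to S^1$, and $\varphi$ acts trivially on it. Let $e\in H^1(\Sigma,\bZ)$ be the class of $u$. The slant product for the first datum sends $[u]-[1]$ to $\pm e$. The corresponding relative cycle is the path of connections $-\lambda u^{-1}du$, for $0\leq\lambda\leq1$, with the sections $1$ and $u$ at its two ends. The gauge transformation $u$ identifies the two ends together with their sections, and closes the path into the family $\cL_{\pm e}$. Hence the slant product for the second datum sends $[u]-[1]$ to $\pm\eta(e)$. Since $\eta$ is linear, this proves (c).

For $a\geq2$ the space $\Map(\Sigma,S^{2a-1})$ is connected, and the gauge group acts transitively on it. Thus $\sigma\mapsto\sigma/|\sigma|$ is a fiber bundle $\cD_a^\circ\to\Map(\Sigma,S^{2a-1})$, with fiber $\bR_{>0}\times\cA_{a-1}$. By \eqref{eq:conn} it is an isomorphism on homology in degrees at most $2a-2$. The cohomology of $\Map(\Sigma,S^{2a-1})$ is the free graded-commutative algebra on the K\"unneth components of the pullback $\iota$ of the orientation class of $S^{2a-1}$ under the evaluation map \cite{Thom}. These components have degrees $2a-3$, $2a-2$ and $2a-1$, and there are no decomposable classes in degrees at most $2a-2$. The relative Euler class of the first datum is, up to sign, the coboundary of $\iota$. Therefore $H^j(\sA_a)\to H^j(\Sigma)$ is an isomorphism for $j=1,2$.

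Finally, $H^0(\sA_a)\to H^0(\Sigma)$ is surjective for all $a$, since $\tilde t^{\,a}$ maps to $1$. Part (a) now follows from \eqref{eq:wang}.
\end{proof}

\section{Homotopy in families}

\subsection{Preliminaries on the Johnson filtration}

Let $x_1,\dots,x_{2g}$ be a symplectic basis of $H_\bZ=H_1(\Sigma,\bZ)$, made of the pairs $x_{2i-1},x_{2i}$. Let $e_1,\dots,e_{2g}$ be the dual basis, and put $H=H_\bZ\otimes\bQ$ and $\Omega_{ij}=\int_\Sigma e_ie_j$. Consider the graded algebra
\[
\Lambda=\bQ\langle x_1,\dots,x_{2g}\rangle\Big/\Big(\sum_{i,j}\Omega_{ij}x_ix_j\Big),
\]
placed in cohomological degree $0$. We use the following facts.
\begin{enumerate}[(1)]
\item The Lie ring $\fp=\bigoplus_k\gamma_k/\gamma_{k+1}$ is torsion-free, and is presented by the generators $x_i$ and the relation $\sum_i[x_{2i-1},x_{2i}]=0$ \cite{Labute}. So $\Lambda$ is the enveloping algebra of $\fp\otimes\bQ$.
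\item There is an $\mathrm{Sp}_{2g}(\bZ)$-equivariant isomorphism $J_1/J_2\cong(\bigwedge^3H_\bZ)/H_\bZ$ \cite{J80}. This group is zero for $g=2$, and rationally irreducible for $g\geq3$.
\item If $g\geq3$, then $J_2/[J_1,J_1]$ is finite \cite{J85}.
\end{enumerate}

An element of $J_k$ can be represented by a diffeomorphism $\varphi$ that fixes $q$ and acts trivially on $\pi/\gamma_{k+1}$. For such a $\varphi$, the formula $\tau([x])=[\varphi(x)x^{-1}]$ defines a homomorphism $\tau\colon H_\bZ\to\fp_{k+1}\subset\Lambda_{k+1}$. The next lemma is well known; part (c) is contained in \cite{AMO}.

\begin{lemma}\label{lem:johnson}
The following hold.
\begin{enumerate}[(a)]
\item A homogeneous element of $\Lambda$ of positive degree that commutes with $x_{2i-1}$ and $x_{2i}$, for some $i$, is zero. The same is true with $\bQ$ replaced by any field.
\item If $\varphi$ is as above and $\tau=\ad(u)|_{H_\bZ}$ for some $u\in\Lambda_k$, then $\varphi\in J_{k+1}$.
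\item A nonempty product of positive powers of Dehn twists about disjoint essential separating curves lies in $J_2\setminus J_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $i=2$. The words that do not contain $x_1x_2$ form a basis of $\Lambda$, and this basis is stable under left and right multiplication by $x_3$ and $x_4$. So the claim follows from the corresponding fact for a free algebra.

(b) By the Poincar\'e--Birkhoff--Witt theorem, $\fp\otimes\bQ$ is a direct summand of $\Lambda$ for the adjoint action. So we may assume that $u=u_0/m$, with $u_0\in\fp_k$ and $m\geq1$ minimal. If a prime $\ell$ divided $m$, then $u_0$ would be nonzero and central in $\fp/\ell\fp$, contradicting (a). Hence $u$ is the class of an element of $\gamma_k$, and $\varphi$ acts on $\pi/\gamma_{k+2}$ as conjugation by that element.

(c) The dual graph of the curves is a tree. Choose two leaves, corresponding to subsurfaces $\Sigma'$ and $\Sigma''$ of positive genus, and put $q$ in $\Sigma'$. The product acts trivially on $\pi/\gamma_3$. We have $\tau=0$ on $H_1(\Sigma')$, and $\tau=\pm\ad(u_0)$ on $H_1(\Sigma'')$, where $u_0=\sum m_j[c_j]\in\fp_2$. Here the $c_j$ are the curves between $\Sigma'$ and $\Sigma''$, and the $m_j>0$ are their exponents. The class $[c_j]$ is the symplectic form of the side of $c_j$ that does not contain $\Sigma'$, so $u_0\neq0$. If the product were in $J_3$, then by (a) we would have $\tau=\ad(u)$ with $u\in\fp_2$. Applying (a) to a handle of $\Sigma'$ gives $u=0$. Applying it to a handle of $\Sigma''$ then gives $u_0=0$, a contradiction.
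\end{proof}

\subsection{Cohomology of mapping tori}

\begin{lemma}\label{lem:ring}
Let $\varphi\in J_2$, and let $X$ be $M$ or $P$. There is a ring isomorphism $H^\bullet(X_\varphi)\cong H^\bullet(X)[\eps]$ that preserves $\eps$, and under which restriction to the fiber is given by $\eps\mapsto0$.
\end{lemma}

\begin{proof}
The ring $H^\bullet(P)$ contains $H^\bullet(M)$, and is generated by the K\"unneth components of the Chern classes of the universal bundle. So the Torelli group acts trivially on $H^\bullet(X)$, and there is an exact sequence
\[
0\to\eps H^\bullet(X)\to H^\bullet(X_\varphi)\to H^\bullet(X)\to0.
\]
We need a graded subring of $H^\bullet(X_\varphi)$ that maps isomorphically onto $H^\bullet(X)$.

If $g=2$, the hyperelliptic involution acts on $X_\varphi$ and fixes $\eps$. Looking at the generators, we see that it acts on $H^j(X)$ by $(-1)^j$. The sum over $j$ of its $(-1)^j$-eigenspaces in $H^j(X_\varphi)$ is the required subring.

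If $g\geq3$, let $X_T\to T$ be the family over the Torelli space $T$, which has fundamental group $J_1$. We take the image of $H^\bullet(X_T)$ in $H^\bullet(X_\varphi)$. It surjects onto $H^\bullet(X)$, because the monodromy is trivial and the Leray spectral sequence degenerates \cite{Deligne}. Suppose that a homogeneous class $y\in H^\bullet(X_T)$ restricts to $\eps b$ on $X_\varphi$, with $b\neq0$. Choose a homogeneous $y'\in H^\bullet(X_T)$ with $\int_Xb\,y'\neq0$. The fiber integral of $yy'$ is an element of $H^1(T)=\Hom(J_1,\bQ)$ which is nonzero on $\varphi$. This contradicts fact (3).
\end{proof}

\subsection{Massey products on mapping tori}

\begin{thm}\label{thm:formal}
If $\varphi\in J_2$ and $M_\varphi$ is formal, then $\varphi\in J_n$.
\end{thm}

\begin{proof}
We first note that $P_\varphi$ is formal. By Leray--Hirsch, a model of $P_\varphi$ is obtained from a model of $M_\varphi$ by adjoining a closed generator of degree $2$ and an odd generator whose differential is a monic polynomial in it. We may replace the model of $M_\varphi$ by its cohomology. A monic polynomial is a nonzerodivisor, so the resulting algebra is quasi-isomorphic to its cohomology. By Lemma \ref{lem:ring}, we may therefore replace $C^\bullet(P_\varphi)$ by $H^\bullet(P)[\eps]$, with zero differential, in the target of $h_P$.

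By induction, it suffices to show that if $\varphi\in J_k$ with $2\leq k\leq n-1$, then $\varphi\in J_{k+1}$. Choose a representative that fixes $q$ and acts trivially on $\pi/\gamma_{k+1}$, and let $\tau$ be as above. We write $\overline\Lambda=\Lambda/\Lambda_{>k+1}$, and $R=\Lambda_1\oplus\dots\oplus\Lambda_{k+1}$ for its augmentation ideal.

\medskip\noindent\textbf{Step 1: the family of curves.}
We use Dwyer's description of Massey products in group cohomology \cite{Dwyer}. There is a homomorphism $\theta\colon\pi\to\overline\Lambda^\times$ with $\theta(x)\equiv1+[x]$ modulo $\Lambda_{>1}$. Indeed, send the standard generators to elements $\exp(x_i+\text{higher Lie terms})$. The surface relation holds in degree $2$, and it can be solved in each higher degree because $[\fp_1,\fp_j]=\fp_{j+1}$. For $x\in\gamma_{k+1}$ we have $\theta(x)=1+[x]$, with $[x]\in\fp_{k+1}$. Hence
\[
\theta(\varphi^m(x))=\theta(x)+m\,\tau([x])\qquad\text{for all }x\in\pi,\ m\in\bZ.
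\]

The space $\Sigma_\varphi$ is aspherical, with fundamental group $\Pi=\pi\rtimes_\varphi\bZ$. So we may replace $C^\bullet(\Sigma_\varphi)$ by the group cochains $C^\bullet(\Pi)$. Define $\omega\in C^1(\Pi)\otimes R$ by $\omega(x,m)=\theta(x)-1$. Then
\[
(d\omega+\omega^2)\big((x,m),(x',m')\big)=\theta(x)\theta(x')-\theta\big(x\,\varphi^m(x')\big)=-m\,\tau([x']).
\]
Write $\omega=\sum_a\omega_a$ with $\omega_a\in C^1(\Pi)\otimes\Lambda_a$. Then $\omega_1=\sum_ie_i\otimes x_i$, where $e_i$ is extended to $\Pi$ by zero on $\bZ$. The last formula says that
\begin{equation}\label{eq:MC}
d\omega_a+\sum_{b+c=a}\omega_b\omega_c=
\begin{cases}
0&\text{if }a\leq k,\\
-\sum_i\eps\,e_i\otimes\tau(x_i)&\text{if }a=k+1.
\end{cases}
\end{equation}
We regard $\omega_a$ as an element of weight $a$ of $C^\bullet(\Pi)\langle0\rangle\otimes\Lambda_a$.

\medskip\noindent\textbf{Step 2: lifting.}
Choose a cofibrant model $\sB$ of $\sA^{h\varphi}$. Then $h_\Sigma$ and $h_P$ are represented by morphisms of weighted dgas
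\[
h_\Sigma\colon\sB\to C^\bullet(\Pi)\langle0\rangle,\qquad h_P\colon\sB\to H^\bullet(P)[\eps]\langle\chi-1\rangle.
\]
After enlarging $\sB$ by a trivial cofibration, we may assume that $h_\Sigma$ is surjective.

We construct lifts $\tilde\omega_a\in\sB_a^1\otimes\Lambda_a$ of the $\omega_a$, for $a\leq k$, that satisfy \eqref{eq:MC}. Suppose this has been done in weights less than $a$. Then $o_a=\sum_{b+c=a}\tilde\omega_b\tilde\omega_c$ is a cocycle, and $h_\Sigma(o_a)=-d\omega_a$. By the injectivity in Proposition \ref{prop:compare}(a), or trivially if $a=1$, we can solve $d\tilde\omega_a=-o_a$. The difference $h_\Sigma(\tilde\omega_a)-\omega_a$ is a cocycle. Since $h_\Sigma$ is surjective both on cochains and on $H^1$, this difference is the image of a cocycle, which we subtract from $\tilde\omega_a$.

Write $\tilde\omega_1=\sum_i\tilde e_i\otimes x_i$. The next cocycle $o_{k+1}$ satisfies
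\begin{equation}\label{eq:obstruction}
[o_{k+1}]=-\sum_i\eps\,\tilde t^{\,k}\,[\tilde e_i]\otimes\tau(x_i)\quad\text{in }H^2(\sB_{k+1})\otimes\Lambda_{k+1}.
\end{equation}
Indeed, both sides have the same image under $h_\Sigma$ by \eqref{eq:MC}, and $h_\Sigma$ is injective on $H^2$.

\medskip\noindent\textbf{Step 3: the family of moduli spaces.}
Write
\[
\sum_{a\leq k}h_P(\tilde\omega_a)=w+\eps u,\qquad w\in H^{\mathrm{odd}}(P)\otimes R,\quad u\in H^{\mathrm{even}}(P)\otimes R.
\]
By Proposition \ref{prop:compare}(c), the component of $w$ in $\Lambda_1$ is $\sum_i\eta_i\otimes x_i$, where $\eta_i=\pm\eta(e_i)$. We now apply $h_P$ to the equations of Step 2. The differential of the target is zero, so $h_P(o_a)=0$ for $a\leq k$, while $h_P(o_{k+1})$ is given by \eqref{eq:obstruction} and Proposition \ref{prop:compare}(b). Since $(w+\eps u)^2=w^2+\eps(uw-wu)$, we obtain the following equations in $H^\bullet(P)\otimes\overline\Lambda$:
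\begin{equation}\label{eq:onP}
w^2=0,\qquad wu-uw=\sum_it^k\eta_i\otimes\tau(x_i).
\end{equation}

\medskip\noindent\textbf{Step 4: duality.}
Let $\lambda$ be a linear functional on $\Hom(H,\Lambda_{k+1})$ that vanishes on $\ad(y)|_H$ for all $y\in\Lambda_k$. By Lemma \ref{lem:johnson}(b), it suffices to show that $\lambda(\tau)=0$. As $\Omega$ is nondegenerate, there are $\mu_j\in\Lambda_{k+1}^\vee$ such that
\[
\lambda(\rho)=\sum_{i,j}\Omega_{ij}\,\mu_j(\rho(x_i))\qquad\text{for all }\rho.
\]

Make $R^\vee$ into a $\Lambda$-bimodule by $(x\mu x')(r)=\mu(x'rx)$. We claim that $\delta(x_j)=\mu_j$ defines a derivation $\delta\colon\Lambda\to R^\vee$. On the free algebra, $\delta$ sends the defining relation to the element of $\Lambda_k^\vee$ given by
\[
y\longmapsto\sum_{i,j}\Omega_{ij}\big(\mu_i(x_jy)+\mu_j(yx_i)\big)=\sum_{i,j}\Omega_{ij}\,\mu_j(yx_i-x_iy)=\lambda(\ad y)=0.
\]
This proves the claim. We have $\delta(\Lambda_a)\subset\Lambda^\vee_{k+2-a}$ for $1\leq a\leq k+1$, and $\delta(\Lambda_{>k+1})=0$. So $\delta$ is defined on $\overline\Lambda$.

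Set $c=\delta(w)\in H^{\mathrm{odd}}(P)\otimes R^\vee$. Applying $\delta$ to $w^2=0$ gives $wc+cw=0$. Consider the $H^\bullet(P)$-valued pairing $\langle b\otimes r,b'\otimes\mu\rangle=bb'\mu(r)$. Since $H^\bullet(P)$ is graded-commutative, we have
\[
\langle wu-uw,c\rangle=-\langle u,wc+cw\rangle=0.
\]
The component of $c$ in $\Lambda_{k+1}^\vee$ is $\sum_j\eta_j\otimes\mu_j$. Hence \eqref{eq:onP} gives
\[
\sum_{i,j}t^k\eta_i\eta_j\,\mu_j(\tau(x_i))=0.
\]
We multiply by $t^{n-1-k}$ and integrate over $P$. By Proposition \ref{prop:number}, the result is $\pm\lambda(\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $K\subset\Mod(\Sigma)$ be either the image of the group of pointed classes that act on $N_n$ trivially up to rational homotopy, or the group of classes that act on $M$ trivially up to homotopy. It is a normal subgroup. Both $H^3(N_n)$ and $H^1(M)$ are equivariantly isomorphic to $H$ \cite{AB}, so $K\subset J_1$.

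We claim that $M_\varphi$ is formal for every $\varphi\in K$. In the second case $M_\varphi\simeq M\times S^1$, which is formal by \cite{DGMS}. In the first case, $(N_n)_\varphi$ is rationally equivalent to $N_n\times S^1$, so it is formal. The tensor product map $N_n\times\Jac\to M$ is an isomorphism on rational cohomology \cite{HN,AB}, and the family of Jacobians over the circle is trivial. Thus $(N_n)_\varphi\times\Jac\to M_\varphi$ is an isomorphism on rational cohomology, and the claim follows.

By Theorem \ref{thm:formal}, we have $K\cap J_2\subset J_n\subset J_3$. It remains to show that $K\subset J_2$. For $g=2$ this holds because $J_1=J_2$. Let $g\geq3$, and suppose that $K\not\subset J_2$. By fact (2), the image of $K$ in the lattice $J_1/J_2$ has finite index. Since $[K,J_1]\subset K\cap J_2\subset J_3$, the bilinear commutator pairing
\[
J_1/J_2\times J_1/J_2\to J_2/J_3
\]
takes torsion values. By fact (3), the group $J_2/J_3$ is then torsion. This contradicts Lemma \ref{lem:johnson}(c).
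\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Faithfulness up to homotopy}\label{subsec:faithful}

We write $\operatorname{hAut}(X)$ for the group of homotopy classes of self-equivalences of $X$.

\begin{coroll}
For every $g\geq2$ and every infinite set $I$ of ranks, the homomorphism $\Mod(\Sigma)\to\prod_{n\in I}\operatorname{hAut}(M_n)$ is injective.
\end{coroll}

\begin{proof}
By Theorem \ref{thm:A}, an element $\varphi$ of the kernel lies in every $J_n$. So for each $x\in\pi$, the elements $x$ and $\varphi(x)$ are conjugate in every finite $2$-group quotient of $\pi$. By a theorem of Paris \cite{Paris}, they are conjugate in $\pi$. By a theorem of Grossman \cite{Grossman}, an automorphism of $\pi$ that preserves every conjugacy class is inner. Hence $\varphi=1$.
\end{proof}

No finite set of ranks would suffice. The self-equivalences of a finite nilpotent complex that act trivially on integral homology form a nilpotent group \cite{DZ}. This applies to $M_n$, whose cohomology is torsion-free \cite{AB}. On the other hand, the Torelli group contains nonabelian free groups.

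\subsection{Smooth limits of moduli spaces}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If (a) holds, then the section extends by properness, and the relative moduli space is smooth and projective over $S$. This gives (b), which trivially implies (c). A family as in (c) is topologically locally trivial over $S$ by \cite[Thm.~1.3(a)]{dCFI}. So its monodromy around $0$ is isotopic to the identity, and (d) holds.

Assume (d), and let $\varphi\in\Mod(\Sigma)$ be the monodromy of $C$ around $0$. By Theorem \ref{thm:A}, we have $\varphi\in J_3$. In particular $\varphi$ acts trivially on $H_1(\Sigma)$, so the family of Jacobians has good reduction. Hence $C$ extends to a family of stable curves over $S$ \cite[Thm.~2.4]{DM}. Then $\varphi$ is a product of positive powers of the Dehn twists about the vanishing cycles. By the Picard--Lefschetz formula, all of these cycles are separating. By Lemma \ref{lem:johnson}(c) there are none, and so the central fiber is smooth.
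\end{proof}

\end{document}
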